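\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lw}{\mathcal{L}_{1,\infty}}

\title{A Min-Max Proof of the Dixmier Trace Formula\\
for the Density of States on Open Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hekkelman and McDonald's Dixmier trace formula for the density of states on manifolds of bounded geometry, and of the abstract theorem behind it. The argument rests on the min-max principle and interior elliptic regularity. It shows that neither their volume growth condition nor their commutator condition is needed.
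\end{abstract}

\section{Introduction}

The density of states (DOS) of a quantum system counts its energy levels per unit volume. Let $X$ be a non-compact Riemannian manifold with a base point $x_0$, let $B(x,R)$ denote a closed metric ball and $|B(x,R)|$ its volume, and write $M_h$ for multiplication by a function $h$. A self-adjoint operator $P$ on $L_2(X)$ \emph{admits a density of states} if there is a Borel measure $\nu_P$ such that
\begin{equation}\label{eq:dos}
\lim_{R\to\infty}\frac{1}{|B(x_0,R)|}\Tr\bigl(f(P)M_{\chi_{B(x_0,R)}}\bigr)=\int_{\mathbb R}f\dd\nu_P,\qquad f\in C_c(\mathbb R).
\end{equation}
For lower-bounded $P$ one often assumes instead, as in~\cite{HM}, that the limits exist for $f(\lambda)=\mathrm e^{-t\lambda}$, $t>0$. That assumption implies~\eqref{eq:dos} by the continuity theorem for Laplace transforms, and $\nu_P$ is then defined by~\eqref{eq:dos}; see \cite[Proposition~C.7.2]{Simon1982} and \cite[Section~XIII.1]{Feller}.

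Azamov, McDonald, Sukochev and Zanin~\cite{AMSZ} discovered that for Schr\"odinger operators on $\mathbb R^d$, the integral in~\eqref{eq:dos} is a Dixmier trace $\Tr_\omega(f(P)M_w)$, with a weight $w$ independent of $P$ and $f$. Versions for discrete metric spaces appear in~\cite{AHMSZ,HM2}. Hekkelman and McDonald \cite[Theorem~1.3]{HM} proved the formula for lower-bounded uniformly elliptic operators of order two on manifolds of bounded geometry; see also the thesis~\cite{Hekkelman}. They assume what they call Property~(D): the function $V(R)=|B(x_0,R)|$ satisfies
\begin{equation}\tag{D}
\bigl\{V'(k)/V(k)\bigr\}_{k\geq1}\in\ell_2,\qquad \lim_{R\to\infty}V''(R)/V'(R)=0.
\end{equation}
In this paper we give a simpler proof of their theorem, in which Property~(D) plays no part.

All manifolds below are smooth, connected and without boundary. \emph{Bounded geometry} means that the injectivity radius is positive and that the curvature tensor and each of its covariant derivatives are bounded. We use the same class of operators as~\cite{HM}, which comes from~\cite{Kordyukov,Shubin}.

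\begin{Definition}\label{D:EBD}
Let $X$ have bounded geometry and dimension $d$. Given a differential operator $P$ of order $m$, write $P=\sum_{|\alpha|\leq m}a_{\alpha,x}(y)\partial_y^\alpha$ in normal coordinates centred at $x$. Then $P\in EBD^m(X)$ if there are constants $C_{\alpha,\beta}$ and $c>0$ such that
\[
|\partial^\beta a_{\alpha,x}(0)|\leq C_{\alpha,\beta},\qquad
\Bigl|\sum_{|\alpha|=m}a_{\alpha,x}(0)\xi^\alpha\Bigr|\geq c|\xi|^m
\]
for all $x\in X$, all $\xi\in\mathbb R^d$ and all multi-indices $\alpha,\beta$ with $|\alpha|\leq m$.
\end{Definition}

\begin{Theorem}\label{T:manifold}
Let $X$ be a non-compact Riemannian manifold of bounded geometry, let $P\in EBD^m(X)$, $m\geq1$, be self-adjoint, and put
\[
w(x)=\bigl(1+|B(x_0,d_X(x_0,x))|\bigr)^{-1},\qquad x\in X.
\]
Then $f(P)M_w\in\Lw$ for every $f\in C_c(\mathbb R)$. If moreover $P$ admits a density of states $\nu_P$, then for every extended limit $\omega$,
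\[
\Tr_\omega(f(P)M_w)=\int_{\mathbb R}f\dd\nu_P,\qquad f\in C_c(\mathbb R).
\]
\end{Theorem}

We keep the strategy of~\cite{HM}, which is to combine a singular value estimate with a statement in abstract operator theory. Our version of the latter is as follows.

\begin{Theorem}\label{T:abstract}
Let $A$ and $W$ be positive bounded operators with $AW\in\Lw$, and put $E_\varepsilon=\chi_{[\varepsilon,\infty)}(W)$. For every $n\geq1$,
\begin{equation}\label{eq:sums}
-\|AW\|_{1,\infty}^2\leq\sum_{k=0}^{n-1}\mu(k,AWA)-\int_{1/n}^\infty\Tr(AE_\varepsilon A)\dd\varepsilon\leq\|A\|^2.
\end{equation}
Consequently, for every extended limit $\omega$,
\begin{equation}\label{eq:abstract}
\Tr_\omega(A^2W)=\lim_{\varepsilon\to0}\varepsilon\Tr(AE_\varepsilon A),
\end{equation}
provided that this limit exists.
\end{Theorem}

An operator and its adjoint have the same Hilbert--Schmidt norm, so whenever $A^2E_\varepsilon$ is trace class we have
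\begin{equation}\label{eq:cyclic}
\Tr(AE_\varepsilon A)=\Tr(E_\varepsilon A^2E_\varepsilon)=\Tr(A^2E_\varepsilon).
\end{equation}
The choice $A=\mathrm e^{-tP/2}$ therefore recovers \cite[Theorem~1.4]{HM}, without the hypothesis made there that $\mathrm e^{-tP}[P,W]$ is trace class.

Let us explain where the simplification comes from. In~\cite{HM} the Dixmier trace is first identified with a residue of $s\mapsto\Tr(\mathrm e^{-tP}W^s)$, using a $\zeta$-function theorem, the Araki--Lieb--Thirring inequality and Duhamel's formula. As in the non-unital integration theory of~\cite{CGRS}, this route calls for control of a commutator. To estimate $[P,M_w]$ one has to differentiate $w$ twice, and that is the source of Property~(D). We instead compare the eigenvalues of $AWA$ directly with those of $A(W-\frac1n)_+A$. Since $Y\mapsto AYA$ preserves operator inequalities, $A$ never has to be moved past $W$.

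When $W$ itself belongs to $\Lw$, it is well known that singular traces of products can be computed by spectral truncation of $W$; see Connes \cite[Appendix~2]{Connes} and Kalton, Lord, Potapov and Sukochev \cite[Sections~4 and~5]{KLPS}. This principle also underlies~\cite{HM2}. Inequality~\eqref{eq:sums} is an analogue for weights such as $M_w$, which are not compact.

What remains is to show that $f(P)M_w\in\Lw$. For lower-bounded $P$ this is already proved without Property~(D) in \cite[Section~4]{HM}, by way of left-disjoint families of operators, Dirichlet Laplacians and a volume growth theorem. We obtain it by counting local Fourier coefficients. The idea of localising and then discarding finitely many modes on each piece is that of Birman and Solomyak~\cite{BS}; see \cite[Chapter~4]{Simon2005} for the Euclidean estimates of this type.

\section{Preliminaries}

\subsection{Operator theory}

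The facts in this subsection can be found in~\cite{LSZ,Simon2005}. Hilbert spaces are complex and separable.\footnote{Nothing is lost in Theorem~\ref{T:abstract}: one can restrict to the smallest closed subspace that contains the range of $AW$ and is invariant under $A$ and $W$.} The singular values of a bounded operator $T$ are
\begin{equation}\label{eq:mu}
\mu(k,T)=\inf\bigl\{\|T|_L\|\colon L\text{ a closed subspace of codimension at most }k\bigr\},\qquad k\geq0.
\end{equation}
They satisfy $\mu(k,T^*)=\mu(k,T)$ and $\mu(k,TT^*)=\mu(k,T)^2$, and they tend to zero exactly when $T$ is compact. For a positive compact operator they are the eigenvalues in decreasing order, and their sum is the trace. If $S$ and $T$ are positive and compact and $c\geq0$, the min-max principle gives
\begin{equation}\label{eq:minmax}
S\leq T+c\quad\Longrightarrow\quad\mu(k,S)\leq\mu(k,T)+c,\qquad k\geq0.
\end{equation}

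The ideal $\Lw$ consists of those $T$ for which $\|T\|_{1,\infty}=\sup_{k\geq0}(k+1)\mu(k,T)$ is finite. An extended limit $\omega$ is a state on $\ell_\infty$ which agrees with the usual limit on convergent sequences. The associated Dixmier trace is the linear functional on $\Lw$ given on positive operators by
\[
\Tr_\omega(T)=\omega\Biggl(\biggl\{\frac1{\log(2+N)}\sum_{k=0}^N\mu(k,T)\biggr\}_{N=0}^\infty\Biggr).
\]
It satisfies $\Tr_\omega(YT)=\Tr_\omega(TY)$ for $T\in\Lw$ and bounded $Y$ \cite[Theorem~6.1.2]{LSZ}.

\subsection{Preliminaries on manifolds}\label{S:manifolds}

Let $X$ and $P$ be as in Theorem~\ref{T:manifold}, with $d=\dim X$. Since the injectivity radius is positive, $X$ is complete. Thus closed balls are compact, and any two points are joined by a minimising geodesic.

We recall the standard local description of bounded geometry; see \cite{Eichhorn,Kordyukov} and \cite[Appendix~1]{Shubin}. There is $r\in(0,1]$, with $4r$ less than the injectivity radius, such that in normal coordinates on the balls $B(x,4r)$ the metric, its inverse and the transition maps are bounded together with each of their derivatives, uniformly in $x$. Hence the Riemannian and Lebesgue measures are uniformly comparable in these charts. By the chain rule, bounds as in Definition~\ref{D:EBD} hold throughout each chart, again uniformly in $x$.

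Choose a maximal set $\{x_j\}_{j\geq1}$ of points at mutual distance greater than $r$. The balls $B(x_j,r)$ cover $X$, so there are infinitely many of them. The balls $B(x_j,r/2)$ are disjoint and their volumes are bounded below, so $X$ has infinite volume. If $x\in B(x_j,3r)$, then $B(x_j,r/2)\subseteq B(x,4r)$. Comparing volumes, we find a constant $N_0$ such that
\begin{equation}\label{eq:overlap}
\sum_{j}\chi_{B(x_j,3r)}\leq N_0.
\end{equation}

The function $V(R)=|B(x_0,R)|$ is strictly increasing, because every open annulus about $x_0$ is non-empty. It is continuous, because a metric sphere about $x_0$ is contained in the image of a Euclidean sphere under $\exp_{x_0}$ and so has measure zero. Thus $V$ is a bijection of $[0,\infty)$ onto itself, and for $0<\varepsilon\leq1$,
\begin{equation}\label{eq:level}
\{x\in X\colon w(x)\geq\varepsilon\}=B(x_0,R_\varepsilon),\qquad\text{where}\quad 1+V(R_\varepsilon)=\varepsilon^{-1}.
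\end{equation}

Finally, we need interior elliptic regularity; see \cite[Chapter~5, Section~11]{Taylor} and \cite[Appendix~1]{Shubin}. Let $U=\{y\in\mathbb R^d\colon|y|<3r\}$ and $\varphi\in C_c^\infty(U)$. Let $Q$ be a uniformly elliptic differential operator of order $\ell$ on $U$, whose coefficients are bounded together with each of their derivatives. If $u\in L_2(U)$ and the distribution $Qu$ lies in $L_2(U)$, then
\begin{equation}\label{eq:elliptic}
\|\varphi u\|_{H^\ell(\mathbb R^d)}^2\leq C\bigl(\|u\|_{L_2(U)}^2+\|Qu\|_{L_2(U)}^2\bigr).
\end{equation}
The constant depends on $Q$ only through its order, its ellipticity constant and the bounds on its coefficients and their derivatives.

\section{Proof of Theorem~\ref{T:abstract}}

Fix $n\geq1$, and put
\[
T=AWA,\qquad S=A\bigl(W-\tfrac1n\bigr)_+A,
\]
where $t_+=\max\{t,0\}$. For $t\geq0$ we have
\[
t-\tfrac1n\leq\bigl(t-\tfrac1n\bigr)_+\leq\min\{t,nt^2\}.
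\]
Substituting $W$ for $t$ and multiplying by $A$ on both sides gives
\[
T\leq S+\tfrac1n\|A\|^2,\qquad 0\leq S\leq T,\qquad S\leq n\,(AW)(AW)^*.
\]
In particular, $S$ is compact. By~\eqref{eq:minmax}, the first inequality yields
\[
\sum_{k<n}\mu(k,T)\leq\Tr(S)+\|A\|^2.
\]
Using the second inequality for $k<n$ and the third for $k\geq n$, together with $\sum_{k\geq n}(k+1)^{-2}\leq\frac1n$, we get
\[
\Tr(S)\leq\sum_{k<n}\mu(k,T)+n\sum_{k\geq n}\mu(k,AW)^2\leq\sum_{k<n}\mu(k,T)+\|AW\|_{1,\infty}^2.
\]
Since $(t-\frac1n)_+=\int_{1/n}^\infty\chi_{[\varepsilon,\infty)}(t)\dd\varepsilon$, the spectral theorem and Tonelli's theorem give
\[
\Tr(S)=\int_{1/n}^\infty\Tr(AE_\varepsilon A)\dd\varepsilon.
\]
This proves~\eqref{eq:sums}, and in particular the integral is finite.

If $\varepsilon\Tr(AE_\varepsilon A)\to c$ as $\varepsilon\to0$, then the integral equals $c\log n+o(\log n)$. By~\eqref{eq:sums} so does $\sum_{k<n}\mu(k,AWA)$, and hence
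\[
\Tr_\omega(A^2W)=\Tr_\omega(AWA)=c.
\]
This proves~\eqref{eq:abstract}.\qed

\section{Manifolds of bounded geometry}

We return to the setting of Section~\ref{S:manifolds} and verify the hypothesis of Theorem~\ref{T:abstract} for $W=M_w$. The first step is to count the balls of the cover on which $w$ is large. Let $w_j$ be the maximum of $w$ on $B(x_j,r)$.

\begin{Lemma}\label{L:count}
There is a constant $C_0$ such that $\#\{j\colon w_j\geq\varepsilon\}\leq C_0/\varepsilon$ for all $\varepsilon>0$.
\end{Lemma}

\begin{proof}
Since $w\leq1$, we may assume that $\varepsilon\leq1$. Put $R=\max\{R_\varepsilon,r\}$. If $w_j\geq\varepsilon$, then $d_X(x_0,x_j)\leq R+r$ by~\eqref{eq:level}. A minimising geodesic from $x_0$ to $x_j$ therefore contains a point $z_j$ with $d_X(x_0,z_j)\leq R-r$ and $d_X(z_j,x_j)\leq2r$, so that
\[
B(z_j,r)\subseteq B(x_0,R)\cap B(x_j,3r).
\]
Adding up the volumes of these balls and using~\eqref{eq:overlap}, we obtain
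\[
\#\{j\colon w_j\geq\varepsilon\}\cdot\inf_{z\in X}|B(z,r)|\leq N_0V(R)\leq N_0(1+V(r))\,\varepsilon^{-1}.
\]
The infimum is positive, which proves the lemma.
\end{proof}

\begin{Proposition}\label{P:weak}
Let $h$ be a Borel function such that $(1+\lambda^{2d})h(\lambda)$ is bounded on the spectrum of $P$. Then $M_wh(P)$ and $h(P)M_w$ belong to $\Lw$.
\end{Proposition}

\begin{proof}
It is enough to treat $M_wh(P)$, since $h(P)M_w$ is the adjoint of $M_w\overline h(P)$. Let $v\in L_2(X)$ and $u=h(P)v$. Throughout the proof, the constants implied by $\lesssim$ are independent of $v$, $\varepsilon$ and $n$.

By the spectral theorem, $\|u\|+\|P^{2d}u\|\lesssim\|v\|$. Pairing with test functions shows that $P^{2d}u$ is also the result of applying the differential operator $P^{2d}$ to $u$ in the sense of distributions.

Fix $\varphi\in C_c^\infty(U)$ with $\varphi(y)=1$ for $|y|\leq r$. Let $u_j$ be the product of $\varphi$ with the expression of $u$ in normal coordinates centred at $x_j$. As $U\subseteq(-\pi,\pi)^d$, we can expand $u_j$ in a Fourier series, with coefficients $\widehat u_j(k)$, $k\in\mathbb Z^d$. Each coefficient is a bounded linear functional of $v$. Since the balls $B(x_j,r)$ cover $X$, Parseval's identity gives
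\begin{equation}\label{eq:one}
\|wu\|^2\leq\sum_jw_j^2\|u\|^2_{L_2(B(x_j,r))}\lesssim\sum_{j,k}w_j^2\,|\widehat u_j(k)|^2.
\end{equation}
Next, apply~\eqref{eq:elliptic} in each chart to $Q=P^{2d}$, which has order at least $2d$. The constant is independent of $j$, so we can sum over $j$ using~\eqref{eq:overlap}. With $\langle k\rangle=(1+|k|^2)^{1/2}$, this gives
\begin{equation}\label{eq:two}
\sum_{j,k}\langle k\rangle^{4d}|\widehat u_j(k)|^2\lesssim\sum_j\|u_j\|_{H^{2d}}^2\lesssim\|u\|^2+\|P^{2d}u\|^2\lesssim\|v\|^2.
\end{equation}

For $\varepsilon>0$, let $I_\varepsilon=\{(j,k)\colon w_j\geq\varepsilon\langle k\rangle^{2d}\}$. By Lemma~\ref{L:count},
\[
\#I_\varepsilon\leq\frac{C_1}{\varepsilon},\qquad C_1=C_0\sum_{k\in\mathbb Z^d}\langle k\rangle^{-2d}<\infty.
\]
The vectors $v$ with $\widehat u_j(k)=0$ for all $(j,k)\in I_\varepsilon$ thus form a closed subspace of codimension at most $C_1/\varepsilon$. For such $v$, only terms with $w_j<\varepsilon\langle k\rangle^{2d}$ contribute to~\eqref{eq:one}, and so~\eqref{eq:two} gives
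\[
\|M_wh(P)v\|=\|wu\|\lesssim\varepsilon\|v\|.
\]
Taking $\varepsilon=C_1/n$, we conclude from~\eqref{eq:mu} that $\mu(n,M_wh(P))\lesssim1/n$ for $n\geq1$.
\end{proof}

\begin{Remark}\label{R:traceclass}
The same argument confirms that the traces in~\eqref{eq:dos} are defined. If $w$ is replaced by the indicator function of a ball, only finitely many $w_j$ are non-zero. Then $\#I_\varepsilon=O(\varepsilon^{-1/2})$, and the singular values are $O(n^{-2})$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:manifold}]
Proposition~\ref{P:weak} shows that $f(P)M_w\in\Lw$ for all $f\in C_c(\mathbb R)$. In proving the formula we may assume by linearity that $f\geq0$. Take $A=f^{1/2}(P)$ and $W=M_w$. Then $AW\in\Lw$ by Proposition~\ref{P:weak}, and $E_\varepsilon=M_{\chi_{B(x_0,R_\varepsilon)}}$ for $0<\varepsilon\leq1$ by~\eqref{eq:level}. Hence, by~\eqref{eq:cyclic},
\[
\varepsilon\Tr(AE_\varepsilon A)=\frac{1}{1+|B(x_0,R_\varepsilon)|}\Tr\bigl(f(P)M_{\chi_{B(x_0,R_\varepsilon)}}\bigr).
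\]
As $\varepsilon\to0$, both $R_\varepsilon$ and $|B(x_0,R_\varepsilon)|$ tend to infinity, so the right-hand side converges to $\int f\dd\nu_P$ by~\eqref{eq:dos}. By Theorem~\ref{T:abstract}, this limit is $\Tr_\omega(f(P)M_w)$.
\end{proof}

\begin{Remark}
If $P$ is lower-bounded, the proof applies equally to $f(\lambda)=\mathrm e^{-t\lambda}$, $t>0$, and identifies $\Tr_\omega(\mathrm e^{-tP}M_w)$ with the corresponding limit in~\eqref{eq:dos} whenever that limit exists. It also applies to operators on a Hermitian vector bundle of bounded geometry and rank $q$. In uniform local trivialisations the coefficients $\widehat u_j(k)$ lie in $\mathbb C^q$, and the only change is a factor $q$ in the codimension. This recovers \cite[Theorem~5.1]{HM}, from which Hekkelman and McDonald deduce their formula for Roe's index. That application still needs a geometric hypothesis, since Roe's index~\cite{Roe} is defined using a regular exhaustion.
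\end{Remark}

\section{An example with exponential volume growth}

Let $X$ be the hyperbolic space of dimension $d\geq2$, and let $P=-\Delta$. Here $V'(R)/V(R)\to d-1$, so Property~(D) fails. For $0\leq f\in C_c(\mathbb R)$, the map
\[
\Omega\mapsto\Tr\bigl(f^{1/2}(P)M_{\chi_\Omega}f^{1/2}(P)\bigr)
\]
is a Borel measure on $X$. It is finite on balls by Remark~\ref{R:traceclass} and~\eqref{eq:cyclic}, and it is invariant under isometries because $P$ commutes with them. It is therefore a multiple of the Riemannian volume. The quotient in~\eqref{eq:dos} is then independent of $R$ and defines a positive linear functional on $C_c(\mathbb R)$, so $P$ admits a density of states. Theorem~\ref{T:manifold} now gives
\[
\Tr_\omega(f(-\Delta)M_w)=\frac{1}{|B(x_0,1)|}\Tr\bigl(f(-\Delta)M_{\chi_{B(x_0,1)}}\bigr),\qquad f\in C_c(\mathbb R),
\]
for every extended limit $\omega$.

\end{document}
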